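# Interaction and Depth without Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In deep inference, much of the nondeterminism of proof search comes from the switch rule. Kahramanoğulları showed that multiplicative linear logic with units loses no theorems when this rule is subjected to three simultaneous restrictions, called interaction, laziness and depth. His proof uses rule permutations, a splitting theorem and context reduction for the restricted system. We give a short, self-contained proof that needs none of these. One induction on sequent calculus proofs finds a restricted step that keeps the goal provable, and a counting argument shows that such steps terminate. Admissibility of cut, a polynomial bound on proof size, and the corresponding theorem for classical logic follow.

## Introduction

Deep inference [6] lets a rule act anywhere inside a formula. This can shorten proofs considerably [2], but it also multiplies the choices that a proof search has to make. A major source of these choices is the switch rule,

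$$\mathsf s\;\frac{S([U ⅋ R]\otimes T)}{S[U ⅋ (R\otimes T)]},$$

which, read upwards, moves $U$ next to $R$. Kahramanoğulları [10] imposed three conditions on it. *Interaction* requires that $U$ contain the dual of an atom of $R$. *Laziness* and *depth* require, apart from conditions on the units, that $U$ not be a par and that $R$ not be a copar. The main theorem of [10] says that the resulting system $\mathsf{MLSdli}$ is complete for multiplicative linear logic.

The proof in [10] imposes the conditions one after another. Laziness and depth are obtained by transforming proofs. Interaction takes a lemma on moving proofs into a copar, a splitting theorem with three alternatives, a context reduction theorem, and a final induction that removes the offending switches. Two further lemmas give cut elimination. This route is motivated by the observation that sequent calculus proofs do not translate rule by rule into $\mathsf{MLSdli}$.

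We ask less of a sequent calculus proof: it has to supply only the *next step*. Suppose that it ends with a rule introducing $(A\otimes B)$, and that a suitable step is known for the premise containing $A$. Either that step is still available in the conclusion, or the new copar blocks it by separating $A$ from an interacting partner. In the second case, switching the partner into $A$ is itself a suitable step. The result of the step only has to be provable in the sequent calculus, so no restricted proof is ever transformed, and the three conditions are met at once.

Several ingredients come from earlier work. The interaction condition was introduced for the logic $\mathsf{BV}$ in [8, 9], and the depth condition in [11]. The termination measure comes from Guglielmi's relation webs [6] and is also used in [10]. Cases 1 and 2 of our Lemma 2.5 have counterparts in the lemma of [10] mentioned above, where they are applied to a whole restricted proof.

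The closest argument in strategy is Straßburger's sequentialisation of unit-free proof nets into deep inference [13]. It brings the ends of an axiom link together, by switches that therefore interact, and it justifies each switch with the correctness criterion for nets. Related arguments about the switch on nets appear in [4, 7], and links also direct the rules in Chaudhuri's subformula linking [3]. Our argument needs neither nets nor a correctness criterion, and it covers the units.

Section 1 recalls the systems and the standard facts that we use, with their proofs. Section 2 proves the theorem and its consequences, and Section 3 treats classical logic.

## 1. Deep Inference and the Sequent Calculus

We follow the definitions of [10].

**Definition 1.1.** Every *atom* $a$ has a dual atom $\bar a\neq a$, with $\bar{\bar a}=a$. The units $1$ and $\bot$ are atoms, and are dual to each other. *Formulae* are built from atoms by *par* $[R ⅋ T]$ and *copar* $(R\otimes T)$, and negation extends to them by the De Morgan laws.

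A *structure* is a formula modulo associativity and commutativity of both connectives. There are no equations for the units. Every structure is, uniquely up to order, the par of one or more atoms and copars, which we call its *components*. A *context* $S\{\ \}$ is a formula or structure with one hole. We omit the braces around a bracketed expression.

**Definition 1.2.** The system $\mathsf{SMLS}$ has the following rules on structures:

$$\mathsf{ai}{\downarrow}\;\frac{S\{1\}}{S[a ⅋ \bar a]}\qquad
\mathsf s\;\frac{S([U ⅋ R]\otimes T)}{S[U ⅋ (R\otimes T)]}\qquad
\mathsf u_1{\downarrow}\;\frac{S\{R\}}{S[R ⅋ \bot]}\qquad
\mathsf u_2{\downarrow}\;\frac{S\{R\}}{S(R\otimes 1)}$$

$$\mathsf{ai}{\uparrow}\;\frac{S[R ⅋ (a\otimes\bar a)]}{S\{R\}}\qquad
\mathsf u_1{\uparrow}\;\frac{S(R\otimes 1)}{S\{R\}}\qquad
\mathsf u_2{\uparrow}\;\frac{S[R ⅋ \bot]}{S\{R\}}$$

The system $\mathsf{MLS}$ omits the cut rule $\mathsf{ai}{\uparrow}$, and $\mathsf{MLSu}$ consists of the first row.

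We read rules upwards: a *step* $X\to X'$ is a rule instance with conclusion $X$ and premise $X'$. Its *redex* is the part of $X$ that fills the hole of $S$. A *proof* of $X$ is a sequence of zero or more steps from $X$ to $1$. The *size* of a proof is the number of atom occurrences in it. Two systems are *equivalent* if they prove the same structures.

**Definition 1.3.** The sequent calculus $\mathsf{MLL}$ has the following rules, where $\Gamma$ and $\Delta$ are multisets of formulae:

$$\mathsf{id}\;\frac{}{\vdash a,\bar a}\qquad
1\;\frac{}{\vdash 1}\qquad
\bot\;\frac{\vdash\Gamma}{\vdash\bot,\Gamma}\qquad
⅋\;\frac{\vdash A,B,\Gamma}{\vdash[A ⅋ B],\Gamma}\qquad
\otimes\;\frac{\vdash A,\Gamma\qquad\vdash B,\Delta}{\vdash(A\otimes B),\Gamma,\Delta}$$

A formula $A$ is *valid* if $\vdash A$ is provable.

Inside a structure, a multiset stands for the par of its members, and it is omitted when empty. The rest of this section is standard [5, 12].

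**Proposition 1.4.** *Every sequent $\vdash A,\bar A$ is provable. If $\vdash\Gamma,A$ and $\vdash\bar A,\Delta$ are provable, then so is $\vdash\Gamma,\Delta$.*

*Proof.* The first claim follows by induction on $A$. For the second, we use induction on the total number of atoms and connectives in $\Gamma,A,\Delta$.

If one of the two proofs is an instance of $\mathsf{id}$, the other already proves $\vdash\Gamma,\Delta$. If the last rule of one proof does not introduce the cut formula, apply the induction hypothesis to the premise containing that formula, and then reapply the rule.

Otherwise, by symmetry, $A$ is $1$ or $(A_1\otimes A_2)$. In the first case $\Gamma$ is empty, and $\vdash\Delta$ is the premise of the rule $\bot$. In the second case the premises are $\vdash A_1,\Gamma_1$, $\ \vdash A_2,\Gamma_2$ and $\vdash\bar A_1,\bar A_2,\Delta$. Apply the induction hypothesis to $A_1$ and then to $A_2$. ∎

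**Lemma 1.5.** *If $\vdash S\{P\}$ and $\vdash\bar P,Q,\Delta$ are provable, then so is $\vdash S\{Q\},\Delta$.*

*Proof.* By induction on $S$, the sequent $\vdash\overline{S\{P\}},S\{Q\},\Delta$ is provable: each connective of $S$ is added by one rule $\otimes$, whose other premise is an identity, followed by one rule ⅋. Now cut on $S\{P\}$. ∎

**Corollary 1.6.**

(i) *The validity of a formula depends only on its structure.*

(ii) *If the premise of a rule of $\mathsf{SMLS}$ is valid, so is its conclusion.*

(iii) *(Grafting.) If $S\{Z\}$ is valid and $\vdash B,\Delta$ is provable, then $[S(Z\otimes B) ⅋ \Delta]$ is valid.*

*Proof.* All three are instances of Lemma 1.5. For (i), the sequent $\vdash\bar P,Q$ is provable whenever $P$ and $Q$ are the two sides of an associativity or commutativity equation. For (ii), the sequents $\vdash\bar P,Q$ needed for the seven rules are, in order,

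$$\vdash\bot,[a ⅋ \bar a]\qquad
\vdash[(\bar U\otimes\bar R) ⅋ \bar T],[U ⅋ (R\otimes T)]\qquad
\vdash\bar R,[R ⅋ \bot]\qquad
\vdash\bar R,(R\otimes1)$$

$$\vdash(\bar R\otimes[\bar a ⅋ a]),R\qquad
\vdash[\bar R ⅋ \bot],R\qquad
\vdash(\bar R\otimes1),R.$$

Each of these sequents decomposes into identities and $\vdash1$. For (iii), the rule $\otimes$ gives $\vdash\bar Z,(Z\otimes B),\Delta$. Apply the lemma, and then the rule ⅋ as often as needed. ∎

## 2. Lazy and Deep Interaction, Step by Step

### 2.1. Restricting the Switch Rule

**Definition 2.1.** Two structures *interact* if one contains an atom whose dual occurs in the other. An instance of the switch with redex $[U ⅋ (R\otimes T)]$ is

- an *interaction* switch if $U$ and $R$ interact;
- *lazy* if $U$ is a copar or an atom other than $\bot$;
- *deep* if $R$ is a par or an atom other than $1$.

Imposing a subset of these conditions on the switch of $\mathsf{MLSu}$ gives eight systems: $\mathsf{MLSu}$, $\mathsf{MLSd}$, $\mathsf{MLSl}$, $\mathsf{MLSi}$, $\mathsf{MLSdl}$, $\mathsf{MLSdi}$, $\mathsf{MLSli}$ and $\mathsf{MLSdli}$. The last imposes all three conditions, and its switch is called $\mathsf{dlis}$.

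**Example 2.2** ([10])**.** The structure $[(\bot\otimes\bot) ⅋ a ⅋ \bar a ⅋ b ⅋ \bar b]$ is valid, by the rule $\otimes$ with premises $\vdash\bot,a,\bar a$ and $\vdash\bot,b,\bar b$. Yet no interaction switch applies to it, because it contains no $1$. So the last rule of a sequent calculus proof cannot always be simulated first.

### 2.2. Completeness

Call two atom occurrences of $X$ *par-related* if the smallest subformula containing both is a par. This relation is unaffected by associativity and commutativity. Let $\mu(X)$ be the number of atom occurrences of $X$ plus the number of unordered par-related pairs.

**Proposition 2.3.** *Every step $X\to X'$ of $\mathsf{MLSu}$ satisfies $\mu(X')<\mu(X)$.*

*Proof.* Under a switch, the occurrences in $U$ cease to be par-related to those in $T$, and no other pair changes. The other three rules delete one occurrence, and $\mathsf{ai}{\downarrow}$ also renames one. They do not change the relation between the remaining occurrences. ∎

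It is convenient to postpone the conditions on units in Definition 2.1.

**Definition 2.4.** A *move* is a step by $\mathsf{ai}{\downarrow}$, by $\mathsf u_2{\downarrow}$, or by a switch in which $U$ is not a par, $R$ is not a copar, and $U$ and $R$ interact.

Being a move does not depend on the context of the redex. The redex of a move is either a copar, or a par of exactly two components that interact. Consequently:

> (∗) The redex of a move on $Y$ either lies within one component of $Y$, or is the par of two interacting components of $Y$.

**Lemma 2.5 (Progress).** *Every valid structure other than $1$ has a move to a valid structure.*

*Proof.* We show this for the par $X$ of a provable sequent, by induction on its $\mathsf{MLL}$ proof. Consider the last rule.

- For the rule $1$, we have $X=1$, and there is nothing to prove.
- For $\mathsf{id}$, the rule $\mathsf{ai}{\downarrow}$ takes $X$ to $1$.
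- For ⅋, the premise gives the same structure $X$, and the induction hypothesis applies.
- For $\bot$, we have $X=[Y ⅋ \bot]$, where $Y$ is the par of the premise. If $Y=1$, then $\mathsf{ai}{\downarrow}$ takes $X$ to $1$. Otherwise $Y$ has a move to a valid $Y'$, and the same move takes $X$ to the valid structure $[Y' ⅋ \bot]$.

There remains the rule $\otimes$, with premises $\vdash A,\Gamma$ and $\vdash B,\Delta$. We have

$$X=[(A\otimes B) ⅋ \Gamma ⅋ \Delta],\qquad\text{and we put}\qquad Y=[A ⅋ \Gamma].$$

If $Y=1$, then $A=1$ and $\Gamma$ is empty, so $\mathsf u_2{\downarrow}$ takes $X$ to the valid structure $[B ⅋ \Delta]$. Otherwise the induction hypothesis gives a move $Y\to Y'$ with $Y'$ valid. In each case below, we exhibit a move on $X$ whose result is obtained from $Y$ or $Y'$ by grafting $\vdash B,\Delta$. The result is then valid by Corollary 1.6(iii).

**Case 1: the redex lies within $A$ or within $\Gamma$.** Then $Y'=[A' ⅋ \Gamma']$, where one of $A,\Gamma$ has been rewritten and the other is unchanged. The same move gives

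$$X\to[(A'\otimes B) ⅋ \Gamma' ⅋ \Delta].$$

This is $Y'$ grafted at $Z=A'$.

If Case 1 does not apply, then by (∗) the redex is $[C ⅋ W]$, where $C$ is a component of $A$, $W$ is a component of $\Gamma$, and the two interact. Let $\Gamma_0$ consist of the other components of $\Gamma$.

**Case 2: $A$ is not a copar.** The component $W$ is not a par, and it interacts with $A$. So the switch with $U=W$, $R=A$ and $T=B$ is a move:

$$X\to[([W ⅋ A]\otimes B) ⅋ \Gamma_0 ⅋ \Delta].$$

This is $Y$ grafted at $Z=[W ⅋ A]$.

**Case 3: $A$ is a copar.** Then $C=A$. Since $A$ is not an atom, the move on $Y$ is a switch. We perform that switch with $(A\otimes B)$ in place of $A$. There are two possibilities.

(a) If $U=W$ and $A=(R\otimes T)$, then $Y'=[([W ⅋ R]\otimes T) ⅋ \Gamma_0]$, and we take

$$X\to[([W ⅋ R]\otimes T\otimes B) ⅋ \Gamma_0 ⅋ \Delta].$$

This is a move because $U$ and $R$ are unchanged. Its result is $Y'$ grafted at $Z=([W ⅋ R]\otimes T)$.

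(b) If $U=A$ and $W=(R\otimes T)$, then $Y'=[([A ⅋ R]\otimes T) ⅋ \Gamma_0]$, and we take

$$X\to[([(A\otimes B) ⅋ R]\otimes T) ⅋ \Gamma_0 ⅋ \Delta].$$

This is a move because $R$ is unchanged and $(A\otimes B)$ is a copar that still interacts with it. Its result is $Y'$ grafted at $Z=A$. ∎

**Theorem 2.6.** *Every valid structure has a proof in $\mathsf{MLSdli}$.*

*Proof.* By Proposition 2.3 and induction on $\mu$, it suffices to show that every valid $X\neq1$ has a step of $\mathsf{MLSdli}$ to a valid structure.

The move given by Lemma 2.5 is such a step, unless it is a switch with $U=\bot$ or $R=1$. If $U=\bot$, delete this $\bot$ from $X$ by $\mathsf u_1{\downarrow}$ instead. If $R=1$, delete this $1$ from $X$ by $\mathsf u_2{\downarrow}$ instead. The new structure is the conclusion of an instance of $\mathsf u_2{\uparrow}$ or $\mathsf u_1{\uparrow}$, respectively, with premise $X$. It is therefore valid by Corollary 1.6(ii). ∎

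**Corollary 2.7.** *The systems $\mathsf{SMLS}$, $\mathsf{MLS}$ and the eight systems of Definition 2.1 are equivalent. Each proves exactly the valid structures.*

*Proof.* Each of them contains all rule instances of $\mathsf{MLSdli}$, so it proves every valid structure. Each is contained in $\mathsf{SMLS}$, so by Corollary 1.6(ii) it proves only valid structures. ∎

**Example 2.8.** For the structure of Example 2.2, Case 1 supplies the first step below and Case 2 the second:

$$\begin{aligned}
[(\bot\otimes\bot) ⅋ a ⅋ \bar a ⅋ b ⅋ \bar b]
&\to[(\bot\otimes\bot) ⅋ 1 ⅋ b ⅋ \bar b]
\to[([1 ⅋ \bot]\otimes\bot) ⅋ b ⅋ \bar b]\\
&\to[(1\otimes\bot) ⅋ b ⅋ \bar b]
\to[\bot ⅋ b ⅋ \bar b]
\to[\bot ⅋ 1]\to1 .
\end{aligned}$$

**Example 2.9.** To see why Case 3 is separate, let $A=(a\otimes b)$ and $W=([\bar a ⅋ \bar b]\otimes c)$, and consider the valid structure

$$[(A\otimes e) ⅋ W ⅋ \bar c ⅋ \bar e].$$

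Switching $W$ into $A$ is not deep. Switching it into $a$ separates $b$ from $\bar b$ for good, and switching it into $b$ does the same to $a$ and $\bar a$. Case 3(b) goes the other way and switches $(A\otimes e)$ into $[\bar a ⅋ \bar b]$.

### 2.3. Cut Elimination and Proof Size

**Corollary 2.10.** *The rule $\mathsf{ai}{\uparrow}$ is admissible for $\mathsf{MLSdli}$.*

*Proof.* A proof in $\mathsf{MLSdli}\cup\{\mathsf{ai}{\uparrow}\}$ is a proof in $\mathsf{SMLS}$. Apply Corollary 2.7. ∎

**Corollary 2.11.** *A valid structure with $n$ atom occurrences has an $\mathsf{MLSdli}$ proof with fewer than $n(n+1)/2$ steps, and of size $O(n^3)$.*

*Proof.* Initially $\mu\le n(n+1)/2$. Every step decreases $\mu$, and no step adds atoms. ∎

In particular, $\mathsf{MLSdli}$ polynomially simulates $\mathsf{MLL}$ and $\mathsf{SMLS}$ with respect to proof size, since a proof in either system contains its conclusion.

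## 3. The Restricted Switch in Classical Logic

For classical logic we write $\lor,\land,\mathsf{tt},\mathsf{ff}$ in place of ⅋, $\otimes,1,\bot$.

**Definition 3.1.** The system $\mathsf{KSu}$ consists of the rules of $\mathsf{MLSu}$ together with

$$\mathsf w{\downarrow}\;\frac{S\{\mathsf{ff}\}}{S\{R\}}\qquad
\mathsf c{\downarrow}\;\frac{S[R\lor R]}{S\{R\}}\qquad
\mathsf u_3{\downarrow}\;\frac{S\{\mathsf{tt}\}}{S[\mathsf{tt}\lor\mathsf{tt}]}\qquad
\mathsf u_4{\downarrow}\;\frac{S\{\mathsf{ff}\}}{S(\mathsf{ff}\land\mathsf{ff})}$$

Restricting its switch as in Definition 2.1 gives eight systems, from $\mathsf{KSu}$ to $\mathsf{KSdli}$. The sequent calculus *Analytic Gentzen* is $\mathsf{MLL}$ with identities on arbitrary formulae, with weakening in place of the rule $\bot$, and with contraction.

Analytic Gentzen proves every tautology. Indeed, contraction lets both premises of a conjunction share the whole context, so a tautological sequent decomposes into tautological sequents of atoms. Each of these contains $\mathsf{tt}$ or a dual pair, and follows by weakening.

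As in [10], we reduce to the linear case by collecting contractions and weakenings at the bottom of a proof. This decomposition is well known; see [1].

**Lemma 3.2.** *Let $\Phi$ be an Analytic Gentzen proof of $\vdash A_1,\dots,A_k$. Then the $A_i$ can be rewritten, by steps of $\mathsf c{\downarrow}$ and $\mathsf w{\downarrow}$, into formulae $A_i'$ such that $\vdash A_1',\dots,A_k'$ is provable in $\mathsf{MLL}$. There is one step for each contraction or weakening of $\Phi$, and its redex is the formula contracted or weakened there.*

*Proof.* By induction on $\Phi$. For the axioms, no rewriting is needed. For $\lor$ and $\land$, rewrite the immediate subformulae as in the premises, and apply the rule ⅋ or $\otimes$. For a weakening that introduces $A$, take $A\to\mathsf{ff}$ and apply the rule $\bot$. For a contraction on $A$, take $A\to[A\lor A]$, rewrite the two copies as in the premise, and apply the rule ⅋. ∎

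**Theorem 3.3.** *Each of the eight classical systems proves exactly the tautologies. Moreover, an Analytic Gentzen proof of size $m$ yields a $\mathsf{KSdli}$ proof of size $O(m^3)$.*

*Proof.* All rules are classically sound. Conversely, let $X$ be a tautology with an Analytic Gentzen proof of size $m$. Lemma 3.2 rewrites $X$ into a structure $X'$ that is valid in $\mathsf{MLL}$. This takes at most $m$ steps, through structures with $O(m)$ atoms. By Corollary 2.11, $X'$ has an $\mathsf{MLSdli}$ proof of size $O(m^3)$. Together these form a proof in $\mathsf{KSdli}$, and hence in each of the eight systems. ∎

## 4. Discussion

The completeness of the deep lazy interaction switch rests on the three cases of Lemma 2.5. Interaction comes from the axioms, whose dual pairs are passed down through the induction. Laziness holds because $U$ is always a single component. Depth holds because a new switch into $A$ is created only when $A$ is not a copar. The conditions on units cost nothing, since the unit rules are invertible.

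The argument is constructive, but it passes through the sequent calculus. It thus proves the admissibility of cut without giving a cut elimination procedure internal to $\mathsf{MLSdli}$, and it does not reprove the splitting theorem of [10], which is no longer needed for completeness. For the same reason, it does not apply as it stands to $\mathsf{BV}$, where deep inference is indispensable [14].

## References

[1] K. Brünnler. *Deep Inference and Symmetry in Classical Proofs*. PhD thesis, TU Dresden, 2003.

[2] P. Bruscoli and A. Guglielmi. On the proof complexity of deep inference. *ACM Transactions on Computational Logic*, 10(2), 2009.

[3] K. Chaudhuri. Subformula linking as an interaction method. In *ITP 2013*, LNCS 7998. Springer, 2013.

[4] H. Devarajan, D. J. D. Hughes, G. Plotkin and V. Pratt. Observational full completeness for multiplicative linear logic in Chu spaces. arXiv:2612.05047, 2026. Extended and corrected version of a paper in *LICS 1999*.

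[5] J.-Y. Girard. Linear logic. *Theoretical Computer Science*, 50:1–102, 1987.

[6] A. Guglielmi. A system of interaction and structure. *ACM Transactions on Computational Logic*, 8(1):1–64, 2007.

[7] J.-B. Joinet. Completeness of MLL proof-nets w.r.t. weak distributivity. *Journal of Symbolic Logic*, 72(1):159–170, 2007.

[8] O. Kahramanoğulları. Reducing nondeterminism in the calculus of structures. In *LPAR 2006*, LNCS 4246, pages 272–286. Springer, 2006.

[9] O. Kahramanoğulları. System BV is NP-complete. *Annals of Pure and Applied Logic*, 152(1–3):107–121, 2008.

[10] O. Kahramanoğulları. Interaction and depth against nondeterminism in proof search. *Logical Methods in Computer Science*, 10(2:5):1–49, 2014. arXiv:1403.2628.

[11] L. Straßburger. *Linear Logic and Noncommutativity in the Calculus of Structures*. PhD thesis, TU Dresden, 2003.

[12] L. Straßburger. MELL in the calculus of structures. *Theoretical Computer Science*, 309:213–285, 2003.

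[13] L. Straßburger. Proof nets and the identity of proofs. INRIA Research Report 6013, 2006. arXiv:cs/0610123.

[14] A. Tiu. A system of interaction and structure II: the need for deep inference. *Logical Methods in Computer Science*, 2(2:4):1–24, 2006.
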